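\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,epigraph,hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbf{M}}

\begin{document}
\title{Instantaneous Measurement of Pre and Post-Selected Systems\\ with Linear Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shared entanglement lets Alice and Bob measure a non-local variable of a pre and post-selected system without waiting for any message, provided they sort their records afterwards. For $m$ qubits each, the port-based protocol of Collins uses about $(4m/\epsilon)2^{8m}$ ebits. Here we perform any such measurement or computation exactly with $4m$ ebits. Causality forces all general protocols, including the port-based one, to discard runs: none can keep more than a fraction $4^{-m}$ for every operation. Ours always keeps more than half of this fraction, whereas the port-based protocol keeps at most $16^{-m}$ for a unitary. Finally we reduce the entanglement to $2m+O(\log m)$ ebits, prove that $2m$ are necessary, and extend the protocol to many parties.
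\end{abstract}

\section{Introduction}

\epigraph{It's a poor sort of memory that only works backwards}{\textit{Through the Looking-Glass\\ Lewis Carroll}}

Quantum mechanics assigns variables to two distant systems at a single time, and relativity makes it unclear whether they can be measured \cite{LP}. An ideal measurement of such a variable would often let one party signal to the other \cite{AA,PV,BGNP}. Vaidman \cite{Vaidman} found that the outcome can nevertheless be recorded instantaneously if the system may be destroyed. The parties act locally on the system and on shared entanglement, and combine their classical records later. Beigi and K\"onig \cite{BK} used port-based teleportation \cite{IH} to bring the entanglement down from doubly to singly exponential in the number of qubits. The general bounds in recent accounts are still exponential \cite{May,FGMS}.

A system can also be post-selected, by measuring it at a later time and keeping one outcome. Between a pre-selection $\ket\Psi$ and a post-selection $\bra\Phi$, a von Neumann measurement with projectors $P_k$ gives $k$ with probability proportional to $|\bra\Phi P_k\ket\Psi|^2$ \cite{ABL}. Vaidman and Nevo \cite{VN} extended instantaneous measurement to such systems by turning the post-selected state into a second pre-selected state. Collins \cite{Collins} combined this idea with port-based teleportation, and obtained a protocol for any measurement or computation on a pre and post-selected system. For $m$ qubits on each side its cost is about $(4m/\epsilon)2^{8m}$ ebits, where $\epsilon$ is the failure probability of the port-based teleportation. This is the closest earlier work.

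In this paper we reduce the cost to $4m$ ebits, with no error in the runs which are kept. A variant uses $2m+O(\log m)$ ebits, which is optimal to leading order.

Note that a saving in entanglement means little if it is bought by throwing away more runs. We therefore track the fraction of runs a protocol keeps, which we call its \emph{efficiency}. Contrary to what the failure probability quoted in \cite{Collins} suggests, it cannot be near $1$ in general. With $d=2^m$, no amount of entanglement gives every operation an efficiency above $1/d^2$. We achieve at least $1/(2d^2-1)$ for every operation. The port-based protocol achieves at most $1/d^4$ for a unitary, and at most $1/(rd^2)$ for a variable with an $r$-fold degenerate eigenvalue. In both cases we keep more runs while using exponentially less entanglement.

Probabilistic implementations of non-local operations have been studied before. Teleportation without corrections gives any operation with probability $1/d^4$ (see e.g.\ \cite{DC}). Brodutch and Cohen \cite{BC} used quantum erasure to measure product observables and some generalizations, and pointed out that causality limits the probability of success. Our main mathematical tool is the clipping argument by which Haagerup and Musat \cite{HM} proved a sharp non-commutative Khintchine inequality. The related operator space Grothendieck inequality has been used to find the entangled value of certain games to within a constant factor \cite{CJPP,RV}, also with linear entanglement \cite{RV}. Those results concern the score in a game. Here we need a prescribed operation, exactly, with success announced by classical records.

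\section{Instantaneous Operations and Their Efficiency}
\label{sec:model}

First we state the task. Alice holds $A$ and Bob holds $B$, each of dimension $d=2^m$. Between the pre-selection and the post-selection they want to perform an operation whose outcome $k$ acts as
\begin{equation}
\mathcal E_k(\rho)=\sum_l E_{kl}\rho E_{kl}^\dagger,
\qquad \sum_{k,l}E_{kl}^\dagger E_{kl}=I .
\end{equation}
This covers a unitary computation, a von Neumann measurement ($E_k=P_k$), and a POVM $\{F_k\}$, for which the standard choice is $E_k=\sqrt{F_k}$.

In an \emph{instantaneous protocol} each party acts once on their own system and their share of an entangled state, writes down a classical record, and passes a system on to the post-selection. They do not communicate and do not know the selected states. Later the records determine whether the run is accepted, and the value of $k$. We count ebits as the base two logarithm of the Schmidt rank of the shared state. For our protocols this is the number of Bell pairs.

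Let $\mathcal F_k$ be the map produced by the accepted runs with outcome $k$. The protocol has \emph{efficiency} $\eta>0$ if
\begin{equation}
\mathcal F_k=\eta\,\mathcal E_k\quad\text{for all }k.
\label{eq:def}
\end{equation}
The probability that a run is accepted, gives $k$ and passes the post-selection is then $\eta$ times its value in the direct experiment. So the conditional statistics are exactly right, also for mixed or entangled pre and post-selected states.

One might hope to get away with less than \eqref{eq:def} for a verification measurement, where only the probabilities of the outcomes need be right. Appendix \ref{app:verify} shows that for a von Neumann measurement, getting these right for all pre and post-selections already implies \eqref{eq:def}.

Next we bound the efficiency of the port-based protocol \cite{Collins}. It converts the post-selected state into a pre-selected one by passing halves of fresh Bell pairs to the post-selection. Alice's port-based teleportation then succeeds with probability $1-\epsilon$ whatever state it is given. Summed over all runs in which it succeeds, the protocol is therefore the map $\rho\mapsto(1-\epsilon)\tr(\rho)I/d^2$, whose Choi matrix is $(1-\epsilon)I/d^2$. The accepted runs are among these. Their Choi matrix is $\eta J$, where $J=\sum_{k,l}|E_{kl}\rangle\!\rangle\langle\!\langle E_{kl}|$ and $|E\rangle\!\rangle$ is the vector of entries of $E$. Hence
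\begin{equation}
\eta_{\rm port}\le\frac{1-\epsilon}{d^2\,\|J\|},
\label{eq:port}
\end{equation}
where $\|\cdot\|$ is the operator norm. For a unitary $\|J\|=d^2$. For a von Neumann measurement $\|J\|=r$, the largest rank of a $P_k$. For a POVM, testing $J$ on $|I\rangle\!\rangle$ gives $\|J\|\ge\sum_k(\tr\sqrt{F_k})^2/d^2\ge\sum_k\tr F_k/d^2=1$.

The extra losses occur at Bob's port-based POVM. It acts on ports in which the experiment has already been run, so the usual formula for its success probability does not apply. A better way of processing the converted state would not help: without the factor $1-\epsilon$, the bound \eqref{eq:port} holds for every protocol which starts with this conversion.

\section{Two-Way Teleportation with a Single Guess}
\label{sec:protocol}

We write the operation as an isometry
\begin{equation}
V=\sum_{k,l}\ket{k,l}\otimes E_{kl}:\ AB\to A'B,
\end{equation}
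where $A'$ consists of $A$ and a register for $(k,l)$ on Alice's side. It is enough to perform $V$, since Alice can then read $k$ and discard $l$. In this section $A$ and $A'$ may have any finite dimensions.

Put $q=d^2$. We label the Hermitian $m$-qubit Pauli operators $\sigma_a$ by the elements of the field $\F_q$, in such a way that $\sigma_a\sigma_b$ equals $\sigma_{a+b}$ up to a phase. Let $\ket{\Phi^+}=d^{-1/2}\sum_j\ket{jj}$.

We start with the obvious protocol. Bob teleports \cite{teleport} $B$ into Alice's system $C$, where it arrives scrambled by $\sigma_b$. She guesses that $b=0$, applies $V$, and teleports $C$ back using her half $D$ of a second maximally entangled pair. Bob guesses that her outcome was $0$. Each guess is right with probability $1/q$, so $\eta=1/d^4$.

We would like a single coincidence to make both guesses right. Fix a function $f:\F_q\to\F_q$, and let Bob correct the returning system by $\sigma_{f(b)}$. Alice should then make one measurement whose outcome $a$ means ``I undid $\sigma_a$, applied the operation, and sent $C$ back scrambled by $\sigma_{f(a)}$''. They would succeed whenever $a=b$. To describe this, for $M:AC\to A'C$ define
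\begin{equation}
K_{a,z}(M)=\bra{\Phi^+}_{CD}\,\sigma^C_z\,M\,\sigma^C_a:\ ACD\to A',
\end{equation}
and for a list $\M=(M_a)_{a\in\F_q}$ of such operators define
\begin{equation}
X_f(\M)=\sum_a\ket a\otimes K_{a,f(a)}(M_a).
\label{eq:X}
\end{equation}
Alice wants to apply $X_f(\mathbf V)$, where $\mathbf V$ is the list with every entry equal to $V$. However she must first scale it down to have norm at most $1$, and this can cost all that was gained. For example if $V=I$ and $f(a)=a$, her $q$ Kraus operators coincide and $\|X_f(\mathbf V)\|^2=q$.

Instead we use a superposition of functions $f_s$. In each branch Alice applies an operation which is wrong but has small norm, and the errors cancel when $s$ is erased. Let $s$ take $G$ values, with $G$ a power of two. Suppose that we have functions $f_s$, lists $\M^s$ and numbers $\kappa,\lambda>0$ with
\begin{equation}
\|X_{f_s}(\M^s)\|^2\le\kappa\ \text{ for all }s,
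\qquad
\frac1G\sum_sM^s_a=\lambda V\ \text{ for all }a.
\label{eq:cond}
\end{equation}
The protocol is then as follows.

\begin{enumerate}
\item Alice and Bob pre-share $\ket{\Phi^+}_{CC'}$, $\ket{\Phi^+}_{DD'}$ and $G^{-1/2}\sum_s\ket s_S\ket s_{S'}$. Bob holds $C'$, $D'$ and $S'$. This is $2m+\log_2G$ ebits.
\item Bob measures $BC'$ in the Bell basis $\sigma_b^B\ket{\Phi^+}$, with outcome $b$. Controlled on $\ket s_{S'}$ he applies $\sigma_{f_s(b)}$ to $D'$, which becomes his output.
\item Alice performs the measurement with Kraus operators
\[
\kappa^{-1/2}\sum_s\ket s\!\bra s_S\otimes K_{a,f_s(a)}(M_a^s),\qquad a\in\F_q,
\]
completed by one failure outcome. The first condition in \eqref{eq:cond} says that this is possible.
\item They measure every qubit of $S$ and $S'$ in the $\ket\pm$ basis, and record the bit strings $u$ and $v$ respectively.
\item Later they accept the run if Alice did not fail, $a=b$ and $u=v$.
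\end{enumerate}

Neither party waits for the other in steps 2 to 4. To check the protocol, fix $s$ and take $a=b$. Each Bell projection transfers a system with amplitude $1/d$, so steps 2 and 3 act on the input as
\begin{equation}
\frac{1}{q\sqrt\kappa}\,\sigma_{f_s(b)}\sigma_{f_s(a)}M^s_a\,\sigma_a\sigma_b=\frac{M^s_a}{q\sqrt\kappa}.
\end{equation}
Step 4 adds the branches with amplitudes $G^{-3/2}(-1)^{s\cdot(u+v)}$. For $u=v$ the signs vanish, and the second condition in \eqref{eq:cond} leaves the Kraus operator $\lambda V/(q\sqrt{\kappa G})$. There are $qG$ accepted records, all with this same operator. Thus the protocol is exact, and
\begin{equation}
\eta=\frac{\lambda^2}{\kappa q}.
\label{eq:eta}
\end{equation}

It remains to satisfy \eqref{eq:cond} with a small $\kappa$. Define
\begin{equation}
\gamma=\frac1d\,\|\tr_BVV^\dagger\|,
\end{equation}
which lies in $(0,1]$ because $VV^\dagger\le I$. We prove the following in Appendix \ref{app:lemma}.

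\medskip\noindent\textbf{Lemma.} \emph{Let $G=q$ and $f_s(a)=sa$, the product in $\F_q$. For every isometry $V$ there are lists $\M^s$ satisfying \eqref{eq:cond} with $\lambda=1$ and $\kappa=1+\gamma(1-1/q)$.}

\medskip\noindent Substituting into \eqref{eq:eta} gives our main result.

\medskip\noindent\textbf{Theorem.} \emph{Every operation on a pre and post-selected system, of which Bob holds $m$ qubits, can be performed instantaneously and exactly using $4m$ ebits, with efficiency}
\begin{equation}
\eta=\frac{1}{d^2+\gamma(d^2-1)}\ \ge\ \frac1{2d^2-1},\qquad d=2^m.
\label{eq:main}
\end{equation}

\section{Entanglement Usage and Many Parties}

Table \ref{tab} compares the protocols for $m$ qubits on each side. We have used $\gamma=1$ for a unitary. For a von Neumann measurement $VV^\dagger=\sum_k\ket k\!\bra k\otimes P_k$, so $\gamma\le r/d$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
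\begin{tabular}{l|c|c|c}
 & Two guesses & Port-based \cite{Collins} & This paper\\ \hline
Ebits & $2m$ & $(4m/\epsilon)2^{8m}$ & $4m$\\ \hline
Unitary & $1/d^4$ & $\le(1-\epsilon)/d^4$ & $1/(2d^2-1)$\\
Variable with $r\ge2$ & $1/d^4$ & $\le(1-\epsilon)/(rd^2)$ & $\ge1/(2d^2-1)$\\
Variable with $r=1$ & $1/d^4$ & $\le(1-\epsilon)/d^2$ & $>1/(d^2+d)$\\
POVM & $1/d^4$ & $\le(1-\epsilon)/d^2$ & $\ge1/(2d^2-1)$
\end{tabular}
\caption{Entanglement (first row) and efficiency (other rows), with $d=2^m$. The port-based entanglement is the estimate in \cite{Collins}, and its efficiencies follow from \eqref{eq:port}.}
\label{tab}
\end{table}

Our efficiency exceeds the port-based one for every unitary and every degenerate variable, however many ports are used. For a non-degenerate variable it is higher whenever $\epsilon\ge2^{-m}$, and it is always at least $1-2^{-m}$ times as large. For a POVM it is always more than half as large. As an example, any gate on two qubits can be performed with $4$ ebits and efficiency $1/7$. The port-based figures are about $1024/\epsilon$ ebits and at most $1/16$.

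Most of the entanglement in $SS'$ can be removed. In Appendix \ref{app:less} we show that, for $m$ qubits on each side and any $0<\delta<1$, at most
\begin{equation}
2m+2\log_2(m/\delta)+13
\label{eq:less}
\end{equation}
ebits suffice. The protocol remains exact, and its efficiency is at least $1-\delta$ times that in \eqref{eq:main}.

There is little room for further improvement, as we prove in Appendix \ref{app:opt}. Swapping $A$ and $B$ needs $2m$ ebits at any non-zero efficiency, and has $\eta\le1/d^2$ with unlimited entanglement. Measuring whether $AB$ is symmetric or antisymmetric also needs $2m$ ebits, and has $\eta\le2/d^2$. The swap is not exceptional: averaged over Haar random unitaries, the best possible efficiency is at most $2/(d^2+1)$.

Finally consider $n$ parties with $m$ qubits each. We apply the Theorem with party $n$ as Bob and the others together as Alice, giving $C$, $D$, $S$ and the outcome register to party 1. Alice's part of the protocol is itself an operation on $n-1$ parties, in which only party 1's input and output have changed in size. The Theorem places no restriction on these sizes, so we can repeat the step. The ebits add and the efficiencies multiply. This gives an exact protocol with
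\begin{equation}
4m(n-1)\ \text{ebits},\qquad \eta\ge(2d^2-1)^{-(n-1)}.
\end{equation}
Appendix \ref{app:opt} shows that a cyclic shift of the systems has $\eta\le d^{-2(n-1)}$, so the power of $d$ is optimal for every $n$.

\section{Conclusion}

Any measurement or computation on a pre and post-selected system can be performed instantaneously and exactly with entanglement linear in the number of qubits. For two parties one protocol is optimal in the worst case in both resources: in entanglement to leading order, and in efficiency up to a factor arbitrarily close to two. We have not determined the best constant in the efficiency, and we make no claim about the circuit size of Alice's measurement.

Our result does not lower the cost of measuring a system which is only pre-selected with probability near one. There the output may be replaced by noise, so that $\|J\|=1/d^2$ and \eqref{eq:port} is no obstacle. For operations which nearly erase the system in this way, the port-based protocol can keep more runs than ours. It would be interesting to know how efficiency trades against entanglement between the two regimes.

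\begin{thebibliography}{99}
\bibitem{LP} L. Landau and R. Peierls, Z. Phys. \textbf{69}, 56 (1931).
\bibitem{AA} Y. Aharonov and D. Z. Albert, Phys. Rev. D \textbf{24}, 359 (1981).
\bibitem{PV} S. Popescu and L. Vaidman, Phys. Rev. A \textbf{49}, 4331 (1994).
\bibitem{BGNP} D. Beckman, D. Gottesman, M. A. Nielsen and J. Preskill, ``Causal and localizable quantum operations'', Phys. Rev. A \textbf{64}, 052309 (2001).
\bibitem{Vaidman} L. Vaidman, ``Instantaneous measurement of nonlocal variables'', Phys. Rev. Lett. \textbf{90}, 010402 (2003).
\bibitem{BK} S. Beigi and R. K\"onig, New J. Phys. \textbf{13}, 093036 (2011).
\bibitem{IH} S. Ishizaka and T. Hiroshima, Phys. Rev. Lett. \textbf{101}, 240501 (2008).
\bibitem{May} A. May, ``Entanglement cost in non-local quantum computation'', arXiv:2605.02840.
\bibitem{FGMS} M. Folkertsma, D. Grinko, G. Muuss and F. Speelman, ``Perfect non-local quantum computation is impossible'', arXiv:2609.40228.
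\bibitem{ABL} Y. Aharonov, P. G. Bergmann and J. L. Lebowitz, Phys. Rev. \textbf{134}, B1410 (1964).
\bibitem{VN} L. Vaidman and I. Nevo, ``Nonlocal measurements in the time-symmetric quantum mechanics'', Int. J. Mod. Phys. B \textbf{20}, 1528 (2006).
\bibitem{Collins} D. Collins, ``Teleportation of post-selected quantum states'', Quantum (2024), arXiv:2303.12456.
\bibitem{DC} W. D\"ur and J. I. Cirac, ``Non-local operations: purification, storage, compression, tomography, and probabilistic implementation'', arXiv:quant-ph/0012148.
\bibitem{BC} A. Brodutch and E. Cohen, ``Nonlocal measurements via quantum erasure'', Phys. Rev. Lett. \textbf{116}, 070404 (2016).
\bibitem{HM} U. Haagerup and M. Musat, ``On the best constants in noncommutative Khintchine-type inequalities'', J. Funct. Anal. \textbf{250}, 588 (2007), arXiv:math/0611160.
\bibitem{CJPP} T. Cooney, M. Junge, C. Palazuelos and D. P\'erez-Garc\'ia, ``Rank-one quantum games'', arXiv:1112.3563.
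\bibitem{RV} O. Regev and T. Vidick, ``Quantum XOR games'', arXiv:1207.4939.
\bibitem{teleport} C. H. Bennett et al., Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{Tropp} J. A. Tropp, ``An introduction to matrix concentration inequalities'', Found. Trends Mach. Learn. \textbf{8}, 1 (2015).
\bibitem{GYNI} M. L. Almeida et al., Phys. Rev. Lett. \textbf{104}, 230404 (2010).
\bibitem{LO} T. Fritz et al., Nat. Commun. \textbf{4}, 2263 (2013).
\bibitem{Zanardi} P. Zanardi, ``Entanglement of quantum evolutions'', Phys. Rev. A \textbf{63}, 040304 (2001).
\end{thebibliography}

\appendix

\section{Construction of Alice's Measurement}
\label{app:lemma}

Here we prove the Lemma. We first bound the fourth moments of the operators \eqref{eq:X}. We then clip their large singular values and iterate on the remainder, following Section 2 of \cite{HM}.

For any list $\M$ define the positive operators
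\begin{equation}
N_a=\frac1q\,\sigma_aM_a^\dagger M_a\sigma_a,\qquad N=\sum_aN_a,\qquad T_a=\frac1d\tr_CM_aM_a^\dagger .
\end{equation}
Abbreviate $K_{a,z}=K_{a,z}(M_a)$ and $Q_{a,z}=K_{a,z}^\dagger K_{a,z}$. The Bell states form a basis and have maximally mixed marginals, so
\begin{equation}
K_{a,z}K_{a,z}^\dagger=T_a,\qquad \frac1d\tr_DQ_{a,z}=N_a,\qquad \frac1q\sum_zQ_{a,z}=N_a\otimes I_D .
\label{eq:ids}
\end{equation}
We omit identity factors from now on. For each $f$ the map $\M\mapsto X_f(\M)$ is a linear bijection onto the operators from $ACD$ to $\mathbb C^q\otimes A'$. This is because $\bra{\Phi^+}_{CD}$ just turns the output index $C$ into the input index $D$. By \eqref{eq:ids}, for $X=X_f(\M)$,
\begin{equation}
N=\frac1d\tr_DX^\dagger X,\qquad T_a=\bra aXX^\dagger\ket a .
\label{eq:recover}
\end{equation}
We measure the size of a list by the norm
\begin{equation}
|\M|=\max\Big\{\|N\|,\ \gamma^{-1}\max_a\|T_a\|\Big\}^{1/2}.
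\end{equation}
The list $\mathbf V$ has $N=I$ and $\|T_a\|=\gamma$, so $|\mathbf V|=1$.

\paragraph{Fourth moments.} Let $|\M|\le1$ and $X_s=X_{f_s}(\M)$, with $s$ uniform in $\F_q$. We claim that
\begin{equation}
\E_s\,\frac1d\tr_D\big[(X_s^\dagger X_s)^2\big]\le\kappa,
\qquad
\E_s\bra a(X_sX_s^\dagger)^2\ket a\le\gamma\kappa .
\label{eq:fourth}
\end{equation}
Up to a phase, $K_{a,z+t}$ equals $K_{a,z}(\sigma_t^{\mathsf T})^D$, where $\mathsf T$ is the transpose. Replacing $sa$ by $sa+t$ therefore multiplies $X_s$ on the right by a unitary on $D$, and on the left by phases diagonal in $\ket a$. Neither affects the quantities in \eqref{eq:fourth}. So we may compute them for $f(a)=sa+t$, with $t$ uniform and independent of $s$. The values $f(a)$ are then uniform and pairwise independent.

Write $X=X_f(\M)$, $K_a=K_{a,f(a)}$ and $Q_a=Q_{a,f(a)}$. Then $X^\dagger X=\sum_aQ_a$, with $\E Q_a=N_a$ and $\|Q_a\|=\|T_a\|\le\gamma$. Pairwise independence gives
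\begin{align}
\E(X^\dagger X)^2&=N^2-\sum_aN_a^2+\sum_a\E Q_a^2\nonumber\\
&\le(1-1/q)N^2+\gamma N\ \le\ 1-1/q+\gamma\ \le\ \kappa .
\end{align}
We used $\sum_aN_a^2-N^2/q=\sum_a(N_a-N/q)^2\ge0$, and $\gamma\le1$ in the last step. This proves the first bound.

For the second, note that $\bra a(XX^\dagger)^2\ket a=\sum_{a'}K_aQ_{a'}K_a^\dagger$. The term $a'=a$ is $T_a^2$. In the other terms $Q_{a'}$ is independent of $K_a$, so
\begin{equation}
\E\bra a(XX^\dagger)^2\ket a=T_a^2+\E\,K_a(N-N_a)K_a^\dagger .
\end{equation}
Now $K_aNK_a^\dagger\le T_a$, and
\begin{equation}
K_aN_aK_a^\dagger=\frac1{qd}\tr_C\big[(M_aM_a^\dagger)^2\big]\ge\frac{T_a^2}{q},
\end{equation}
as follows by expanding $\tr_C[(M_aM_a^\dagger-T_a)^2]\ge0$. The expectation is thus at most $T_a+(1-1/q)T_a^2\le\gamma\kappa$, which proves \eqref{eq:fourth}.

\paragraph{Clipping.} Put $h=\sqrt\kappa/2$. Write $X_s=Y_s+R_s$, where $Y_s$ is obtained from $X_s$ by replacing each singular value $x$ by $\min(x,h)$. Then $\|Y_s\|\le h$. The remainder has the same singular vectors, and singular values $\max(x-h,0)\le x^2/(4h)$. Since $16h^2=4\kappa$,
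\begin{equation}
R_s^\dagger R_s\le\frac{(X_s^\dagger X_s)^2}{4\kappa},\qquad
R_sR_s^\dagger\le\frac{(X_sX_s^\dagger)^2}{4\kappa}.
\label{eq:clip}
\end{equation}
Let $\mathbf Y^s$ and $\mathbf R^s$ be the lists which $X_{f_s}$ maps to $Y_s$ and $R_s$. Then $\M=\mathbf Y^s+\mathbf R^s$ for every $s$. Equations \eqref{eq:recover}, \eqref{eq:fourth} and \eqref{eq:clip} give
\begin{equation}
\E_sN(\mathbf R^s)\le\frac14,\qquad \E_sT_a(\mathbf R^s)\le\frac\gamma4 .
\end{equation}
The mean $\mathbf R=\E_s\mathbf R^s$ obeys the same bounds, because $\E_sN(\mathbf R^s)-N(\mathbf R)=\E_sN(\mathbf R^s-\mathbf R)\ge0$, and likewise for $T_a$. After rescaling we have shown that every list can be written as
\begin{equation}
\M=\E_s\mathbf Y^s+\mathbf R,\qquad
\|X_{f_s}(\mathbf Y^s)\|\le\frac{\sqrt\kappa}2|\M|,\qquad |\mathbf R|\le\frac12|\M| .
\label{eq:step}
\end{equation}

\paragraph{Iteration.} Apply \eqref{eq:step} to $\mathbf V$, then to its remainder, and so on. Round $j=1,2,\dots$ produces lists $\mathbf Y^{s,j}$ with $\|X_{f_s}(\mathbf Y^{s,j})\|\le2^{-j}\sqrt\kappa$, and leaves a remainder of norm at most $2^{-j}$. The sums $\M^s=\sum_j\mathbf Y^{s,j}$ therefore converge, and satisfy $\|X_{f_s}(\M^s)\|\le\sqrt\kappa$ and $\E_s\M^s=\mathbf V$. This proves the Lemma. The iteration only serves to define Alice's Kraus operators, and she measures just once.

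\section{Reducing the Entanglement}
\label{app:less}

Here we prove \eqref{eq:less}. We keep a small sample of the branches $s$, and add a few branches which cancel the sampling error exactly. We use two standard inequalities \cite[Theorems 4.1.1 and 5.1.1]{Tropp}. For fixed $d_1\times d_2$ matrices $\Gamma_j$ and independent uniform signs $\xi_j$,
\begin{equation}
\E\Big\|\sum_j\xi_j\Gamma_j\Big\|\le\Big(2\ln(d_1+d_2)\sum_j\|\Gamma_j\|^2\Big)^{1/2}.
\label{eq:rad}
\end{equation}
For independent random positive $d_1\times d_1$ matrices $Q_j$, each of norm at most $w$,
\begin{equation}
\E\Big\|\sum_jQ_j\Big\|\le(e-1)\Big\|\sum_j\E Q_j\Big\|+w\ln d_1 .
\label{eq:chernoff}
\end{equation}

Let $\dim A=d$. Before applying the Lemma, restrict $A'$ to the span of the ranges of the $d^2$ blocks $\bra i_BV\ket j_B$, so that $\dim A'\le d^3$. Let $\Gamma(\M)$ be the block diagonal matrix whose blocks are $d^{-1}\sum_a\ket a\otimes M_a\sigma_a$ and the $q$ operators $K_{a,0}(M_a)$. It is linear in $\M$, and by \eqref{eq:recover}, for every $f$,
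\begin{equation}
\|\Gamma(\M)\|^2=\max\big\{\|N\|,\max_a\|T_a\|\big\}\le\|X_f(\M)\|^2 .
\label{eq:Gamma}
\end{equation}
Its rows and columns together number at most $d^6+d^2+2d^5\le3d^6$. Put $\ell=\ln(3d^6)$. For $m\ge1$ we have $4\ell\le22m$ and $e-1+\ln d^3\le\ell$.

Let $\sqrt G$ be the smallest power of two which is at least $44m/\delta$. Set $L'=22m\sqrt G$ and $L=G-L'$. Draw $s_1,\dots,s_L$ independently and uniformly from $\F_q$, and let
\begin{equation}
\boldsymbol\Delta=L\mathbf V-\sum_{j=1}^L\M^{s_j},
\end{equation}
where the $\M^s$ are the lists in the Lemma. They have mean $\mathbf V$, and $\|\Gamma(\M^s)\|^2\le\kappa\le2$. Symmetrization and \eqref{eq:rad} give
\begin{equation}
\E\|\Gamma(\boldsymbol\Delta)\|\le2\,\E\Big\|\sum_j\xi_j\Gamma(\M^{s_j})\Big\|\le4\sqrt{L\ell}.
\end{equation}
Fix a sample with $\|\Gamma(\boldsymbol\Delta)\|^2\le16L\ell$.

Next let $g:\F_q\to\F_q$ be a uniformly random function. Then $X_g(\boldsymbol\Delta)^\dagger X_g(\boldsymbol\Delta)$ is a sum of $q$ independent positive matrices of dimension $d^3$. By \eqref{eq:ids} and \eqref{eq:Gamma} each has norm at most $16L\ell$, and so does the mean of the sum. By \eqref{eq:chernoff} there is a $g$ with
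\begin{equation}
\|X_g(\boldsymbol\Delta)\|\le4\ell\sqrt L\le L' .
\end{equation}

We now use $G$ branches. The first $L$ have functions $f_{s_j}$ and lists $\M^{s_j}$. The other $L'$ all have the function $g$ and the list $\boldsymbol\Delta/L'$. Every branch meets the norm condition in \eqref{eq:cond}, since $\kappa\ge1$. The lists add up to exactly $L\mathbf V$, so $\lambda=L/G\ge1-\delta/2$ and $\lambda^2\ge1-\delta$. Finally $\sqrt G<88m/\delta$ gives $\log_2G<2\log_2(m/\delta)+13$, as required.

\section{Optimality of Resources}
\label{app:opt}

\paragraph{Entanglement.} If the shared state has Schmidt rank $R$, the protocol has Kraus operators of the form $\sum_{i=1}^RA_i\otimes B_i$. The same is true for a mixture of such states. If $\mathcal E_k$ has a single Kraus operator $E_k$, then by \eqref{eq:def} all Kraus operators of $\mathcal F_k$ are multiples of $E_k$, and one of them is non-zero. So $R$ is at least the operator Schmidt rank of $E_k$. The swap $\Sigma=d^{-1}\sum_a\sigma_a\otimes\sigma_a$ and the symmetric projector $(I+\Sigma)/2$ both have operator Schmidt rank $d^2$. Each therefore needs $2m$ ebits.

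\paragraph{Efficiency.} Let $\Sigma$ now be the cyclic shift of $n\ge2$ systems, which moves the input of party $j$ to the output of party $j+1$, with indices modulo $n$. We use a protocol for it to play ``guess your neighbour's input'' \cite{GYNI}, and bound the score by local orthogonality \cite{LO}.

Give parties $j$ and $j+1$ an extra pair $\ket{\Phi^+}$. Party $j$ chooses $x_j\in\F_q$, applies $\sigma_{x_j}$ to its half, and uses that half as its input. Party $j+1$ Bell measures its output together with the other half, obtaining $y_{j+1}$. Let $p(x)$ be the probability, over all runs whether accepted or not, that $y_{j+1}=x_j$ for every $j$. This event occurs in every accepted run, so $p(x)\ge\eta$.

The whole experiment consists of local measurements on a shared state which does not depend on $x$. We may take them to be projective, with projectors $\Pi^j_{y_j|x_j}$. Then $p(x)$ is the expectation of $\Pi_x=\bigotimes_j\Pi^j_{x_{j-1}|x_j}$. Take two different strings with $x_1=x_1'=0$. Going round the cycle we find a $j$ with $x_j=x'_j$ and $x_{j-1}\ne x'_{j-1}$. Party $j$ then has different outcomes of the same measurement, so $\Pi_x\Pi_{x'}=0$. Summing over the $q^{n-1}$ strings with $x_1=0$ gives
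\begin{equation}
\sum_{x:\,x_1=0}p(x)\le1,\qquad\text{and hence}\qquad \eta\le d^{-2(n-1)}.
\end{equation}
The first inequality does not assume that the protocol is exact. So it also shows that a protocol which keeps every run, such as one built on deterministic port-based teleportation, cannot approximate the swap.

A von Neumann measurement of the eigenvalue of $\Sigma$ has $\sum_kP_k\rho P_k=\frac1n\sum_{t=0}^{n-1}\Sigma^t\rho\Sigma^{-t}$. The term $t=1$ gives $p(x)\ge\eta/n$, so $\eta\le nd^{-2(n-1)}$. For $n=2$ this is the bound $2/d^2$ for measuring the exchange symmetry.

\paragraph{Typical unitaries.} We use the Haagerup norm factorization, familiar from rank-one games \cite{CJPP}. Write a two-party unitary as $U=\sum_\mu c_\mu\,\alpha_\mu\otimes\beta_\mu$ with $c_\mu\ge0$, where each family of operators is orthonormal for the norm $\|\alpha\|_2^2=\tr(\alpha^\dagger\alpha)/d$. Then $\sum_\mu c_\mu^2=1$.

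Purify a protocol for $U$. It starts from a state $\ket\psi_{R_AR_B}$, applies isometries $W_A:AR_A\to AH_A$ and $W_B:BR_B\to BH_B$, and accepts on a projector acting on $H_AH_B$. By \eqref{eq:def} the accepted component is $\sqrt\eta\,U\otimes\ket\phi$, for a unit vector $\ket\phi$ in the range of that projector. Inserting a basis $\ket i$ of $R_AH_B$ gives
\begin{equation}
\sqrt\eta\,U=\sum_iA_i\otimes B_i,\qquad A_i=\bra\phi W_A\ket i,\quad B_i=\bra iW_B\ket\psi,
\end{equation}
with $\sum_iA_iA_i^\dagger\le I$ and $\sum_iB_i^\dagger B_i=I$. The sum of the Schmidt coefficients is a norm, so the triangle and Cauchy--Schwarz inequalities give $\sqrt\eta\sum_\mu c_\mu\le\sum_i\|A_i\|_2\|B_i\|_2\le1$. H\"older's inequality gives $1\le(\sum_\mu c_\mu)^2\sum_\mu c_\mu^4$. Hence $\eta\le\sum_\mu c_\mu^4$, whose Haar average is $2/(d^2+1)$ \cite{Zanardi}.

\section{Verification Measurements}
\label{app:verify}

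Consider a von Neumann measurement with at least two outcomes, and a protocol which accepts some runs. Suppose only that it gives the right relative probabilities whenever $\langle\Phi|\Psi\rangle\ne0$. That is,
\begin{equation}
\bra\Phi\mathcal F_k(\ket\Psi\!\bra\Psi)\ket\Phi=c(\Phi,\Psi)\,|\bra\Phi P_k\ket\Psi|^2
\label{eq:abl}
\end{equation}
with $c$ independent of $k$. We show that \eqref{eq:def} follows.

Let $Z$ be a Kraus operator of $\mathcal F_k$. Take $\Psi=\psi_1+\psi_0$, with $\psi_1$ in the range of $P_k$ and $\psi_0\neq0$ in its kernel. If $\Phi$ is orthogonal to $\psi_1$ but not to $\psi_0$, then \eqref{eq:abl} gives $\bra\Phi Z\ket\Psi=0$. Such $\Phi$ are dense in the orthogonal complement of $\psi_1$, so $Z\Psi$ is a multiple of $\psi_1$. Taking $\psi_1=0$ shows that $Z$ vanishes on the kernel of $P_k$. Every non-zero vector in the range is then an eigenvector of $Z$, so $Z$ is a multiple of $P_k$. Hence $\mathcal F_k(\rho)=\eta_kP_k\rho P_k$. Choosing $\Phi=\Psi$ with a component in every eigenspace, \eqref{eq:abl} makes all the $\eta_k$ equal.

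\end{document}
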